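\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\title[Pathwise non-uniqueness in a quadrant]{A short proof of pathwise
non-uniqueness for obliquely reflecting Brownian motion\\ in a quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a planar Brownian motion. The Skorokhod equation
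\[ X_t=x_0+B_t+\int_0^t \bv(X_s)\,dL_s \]
describes Brownian motion in the first quadrant, reflected in the direction
$\bv=(-a_1,1)$ on the horizontal side and $\bv=(1,-a_2)$ on the vertical side.
A theorem of Bass and Burdzy states that if $a_1>-a_2>0$ and
\[ \log|a_1a_2|>\frac{\pi}{2}(a_1+a_2), \]
then the equation has two solutions that differ almost surely, and has no strong
solution.

We give a short proof of this theorem, using explicit harmonic functions, a
fractional moment bound, and a covering argument on the line. Our two solutions
are adapted to a common filtration in which $B$ is a Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}\label{sect-intro}

Let $D=[0,\infty)^2$, with horizontal side $\Gamma_1$ and vertical side
$\Gamma_2$. Fix $\theta_1,\theta_2\in(-\pi/2,\pi/2)$ and put
\[ a_i=\tan\theta_i,\qquad \bv_1=(-a_1,1),\qquad \bv_2=(1,-a_2). \]
Let $\bv=\bv_i$ on $\Gamma_i\setminus\{0\}$, and let $\bv(0)$ be any fixed vector
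pointing into $D$. Obliquely reflecting Brownian motion started at $x_0\in D$ is
described by the Skorokhod equation
\begin{equation}\label{skor}
X_t=x_0+B_t+\int_0^t\bv(X_s)\,dL_s,\qquad t\ge0.
\end{equation}
In a solution, $X$ and $L$ are continuous and adapted to a filtration in which
$B$ is a standard planar Brownian motion, $X$ stays in $D$, and $L$ is a
non-decreasing process with $L_0=0$ that grows only while $X\in\partial D$. The
solution is strong if $X$ is adapted to the completed filtration of $B$.

What is known about \eqref{skor} is expressed through the parameters
\begin{equation}\label{params}
\alpha=\frac{\theta_1+\theta_2}{\pi/2},\qquad \beta=|a_1a_2|,\qquad
\psi=\frac{\log\beta}{(\theta_1+\theta_2)(a_1+a_2)}.
\end{equation}
When $\alpha<1$ a solution exists and its law is unique \cite{VW,W85,TW}.
It is pathwise unique if in addition $\beta<1$ \cite{HR,W95} or $\beta=1$
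\cite{BBcrit}. When $\beta>1$ and the $a_i$ have opposite signs, Mandelbaum
\cite{Man} found continuous driving functions for which the deterministic
problem has several solutions; \cite{Ba} contains an exposition. Bass and
Burdzy \cite{BB} showed that almost every Brownian path is such a function if
moreover $\alpha>0$ and $\psi>1/\alpha$. Their theorem also asserts that there is
then no strong solution. The purpose of this paper is to give a short proof of
both statements.

The only earlier proof that we know is the one in \cite{BB}, and we keep its
basic mechanism: each round trip between the two sides multiplies a small
displacement by $\beta$, and this has to outpace the growth of $|X|$. In
\cite{BB} the round trips are counted by means of two conformal maps, an
$h$-transform, excursion theory, an invariant measure, a Harnack inequality, and
a strong law for dependent variables. We need none of these. After rescaling,
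the crossings from one side to the other are independent, and their moments can
be read off from explicit harmonic functions. The second solution is also
obtained differently. In \cite{BB} its initial displacement depends on the future
of the first solution. Here the future enters only in an estimate, so both
solutions are non-anticipating, and uniqueness in law applies directly to each.

Several other ingredients are borrowed. The harmonic functions, and the
approximation by a process that jumps away from the corner, go back to Varadhan
and Williams \cite{VW}. Decompositions into crossings were used by Hajri and
Raimond \cite{HaR} in the quadrant and by Chaumont and Doney \cite{CD} for
perturbed Brownian motion. Our key estimate and the way it is applied are modeled
on the theory of expanding maps with singularities; see \cite{LaY} and the growth
lemmas in \cite{CM}. The principle that expansion prevents the noise from
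determining the state is familiar for random diffeomorphisms \cite{LJ,LeY}, and
Luo and Zhao \cite{LZ} have recently used it to exclude strong solutions of a
critical stochastic differential equation. No result from \cite{BB} or from the
dynamical literature is used in the proof.

Section \ref{sect-prelim} contains the facts we quote, the statement of the
theorem, and an outline of the argument. Section \ref{sect-cross} treats a single
crossing, and Section \ref{sect-exp} proves the key estimate for a whole
excursion. The proof is completed in Section \ref{sect-nonuni}. Section
\ref{sect-notation} lists the notation.

\section{Preliminaries}\label{sect-prelim}

From now on $a_2<0<a_1$ and $\alpha>0$; these conditions force $\alpha<1$.
Superscripts denote coordinates, $\be_1,\be_2$ is the standard basis of $\R^2$,
and $z^\pm=\max(\pm z,0)$. We write $c$ for positive constants that depend only on
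$a_1$, $a_2$ and the exponents in use, and that may vary from line to line.

It is convenient to separate the two local times and write
\begin{equation}\label{skor2}
X_t=x_0+B_t+M^1_t\bv_1+M^2_t\bv_2,
\end{equation}
where $M^i$ is continuous, adapted and non-decreasing, $M^i_0=0$, and $dM^i$ is
carried by $\{t:X_t\in\Gamma_i\}$. Beyond standard stochastic calculus and weak
convergence, we rely on two published results. The first is due to Reiman and
Williams \cite{RW} and the second to Varadhan and Williams \cite{VW}.

\begin{proposition}\label{known}
(i) For every solution of \eqref{skor2}, almost surely neither $dM^1$ nor $dM^2$
charges $\{t:X_t=0\}$.

(ii) There is exactly one law on continuous paths $\omega$ in $D$ with the
following properties: $\omega_0=x_0$; the time spent at $0$ has Lebesgue measure
zero; and $\varphi(\omega_t)-\frac12\int_0^t\nabla^2\varphi(\omega_s)\,ds$ is a
submartingale whenever $\varphi\in C_b^2(D)$ is constant near $0$ and
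$\bv_i\cdot\nabla\varphi\ge0$ on $\Gamma_i$, $i=1,2$. Here $\nabla^2$ is the
Laplacian.
\end{proposition}

\begin{remark}\label{rem-law}
By (i), a solution of \eqref{skor2} solves \eqref{skor} with $L=M^1+M^2$,
whatever the value of $\bv(0)$. If $X$ solves \eqref{skor}, then it spends zero
time in $\partial D$ by the occupation times formula, and It\^o's formula shows
that it has the law described in (ii). Since
$B_t=\int_0^t\bone_{D\setminus\partial D}(X_s)\,dX_s$, the joint law of $(X,B)$ is
the same for all solutions started at $x_0$.
\end{remark}

We need an oscillation bound of the type proved in \cite{BEK}. With our signs it
is elementary.

\begin{lemma}\label{osc}
Let $\eps\ge0$, let $f$ be continuous, and let $m^1,m^2$ be non-decreasing and
right continuous. Suppose that $g=x_0+f+m^1\bv_1+m^2\bv_2$ stays in $D$, and is
within distance $2\eps$ of $\Gamma_i$ on the support of $dm^i$, $i=1,2$. Then
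\[ m^i(t)-m^i(s)\le c\,(\eps+O),\qquad\text{where }
O=\sup_{s\le u\le t}|f(u)-f(s)|. \]
\end{lemma}

\begin{proof}
If $m^1(t)>m^1(s)$, let $u$ be the last point of $[s,t]$ in the support of
$dm^1$. Comparing $g^2(u)\le2\eps$ with $g^2(s)\ge0$ and using $a_2<0$, we get
$m^1(t)-m^1(s)\le2\eps+O$. The same argument for $g^1$ gives
$m^2(t)-m^2(s)\le 2\eps+O+a_1(m^1(t)-m^1(s))$.
\end{proof}

\begin{remark}\label{rem-det}
Replace $B$ in \eqref{skor2} by a continuous function $f$ with $f(0)=0$, and write
$g,m$ in place of $X,M$. If $x_0\ne0$, there is a unique solution up to the time
$\zeta\le\infty$ at which it hits $0$. Indeed, while $g$ is off $\Gamma_2$,
Skorokhod's one-dimensional lemma determines $g^2$ and $m^1$, and hence $g^1$.
The same holds with the indices exchanged, and we switch from one rule to the
other whenever the opposite side is reached. If the switching times accumulate at
a finite time, then $g$ has a limit there by Lemma \ref{osc}. This limit lies on
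both sides, so it is $0$.

The solution is a Borel, non-anticipating function of $(x_0,f)$. For $f=B$ we call
it $X$, and write $\P_x$ when it starts at $x$. It inherits the strong Markov and
scaling properties from $B$.
\end{remark}

Here is the theorem of Bass and Burdzy.

\begin{theorem}\label{main}
Let $a_2<0<a_1$, $\alpha>0$, $\beta>1$ and $\psi>1/\alpha$, and let $x_0\in D$.
On a suitable filtered probability space, \eqref{skor} has two solutions $X$ and
$Y$, driven by the same Brownian motion, for which
\[ \P\Big(\sup_{t\ge0}|X_t-Y_t|>0\Big)=1. \]
Furthermore, \eqref{skor} has no strong solution.
\end{theorem}

Since $\alpha>0$ means $a_1+a_2>0$, the condition $\psi>1/\alpha$ can be rewritten
as
\begin{equation}\label{hyp}
\log\beta>\tfrac{\pi}{2}(a_1+a_2).
\end{equation}

The plan of the proof is as follows. Freeze the Brownian path, start at $(0,r)$
with $r$ small, and suppose that the unit circle is reached before the origin.
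If $r$ is varied over a short interval, the position at that moment moves along a
short arc. We show that under \eqref{hyp} the interval can usually be chosen so
that it is stretched uniformly and the size of the arc does not shrink with $r$.

Now consider the process that, at each visit to the origin, jumps to $(0,U)$ with
a fresh $U$ uniform on $[\eps,2\eps]$. Even when $B$ is known, the stretching
makes it unlikely that this process stays close to any prescribed path. In
particular it does not stay close to a second copy built from the same $B$ and
independent jumps. Letting $\eps\to0$ gives $X$ and $Y$.

\section{Crossing the quadrant}\label{sect-cross}

A \emph{crossing from $\Gamma_i$} is a solution $g$ that starts on
$\Gamma_i\setminus\{0\}$ and is run until the time $S$ when it first hits the
other side. Take $i=1$. For $0<b<|g(0)|$ let $\sigma_b$ be the first time that
$g^1=b$. We call the crossing \emph{$b$-regular} if $S<\infty$,
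\begin{equation}\label{regular}
m^1(\sigma_b)\ge b,\qquad\text{and}\qquad g^2>b\ \text{ on }[\sigma_b,S].
\end{equation}
For $i=2$, exchange the indices. The \emph{margin} $\mu$ of the crossing is the
supremum of those $b$ for which it is $b$-regular, with $\sup\emptyset=0$. Thus
$\mu\le|g(0)|$.

A displacement that is small compared with the margin can be followed exactly.
Put $K=1+\max_i|\bv_i|(1+1/|a_i|)$.

\begin{lemma}\label{one}
Let $g$ be a crossing from $\Gamma_i$ with margin $\mu$, and let $j=3-i$. Let
$\bar g$ be the solution with the same driving function and with
\[ \bar g(0)-g(0)=z\be_i+u\bv_i,\qquad\text{where }\ K|z|<\mu
\ \text{ and }\ 0\le u\le|z/a_i|. \]
Then on $[0,S]$ the path $\bar g$ avoids $0$ and
\begin{equation}\label{bilip}
|z|/K\le|\bar g-g|\le K|z|.
\end{equation}
Moreover $\bar g(S)-g(S)=a_jz\,\be_j+z^+\bv_j$. This has the same form as the
initial displacement, with $(j,a_jz)$ in place of $(i,z)$.
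\end{lemma}

\begin{proof}
The signs of $a_1,a_2$ play no role here, so we may take $i=1$. Choose $b>K|z|$
such that $g$ is $b$-regular. We claim that
\[
\bar g(t)=g(t)+z\be_1+
\begin{cases}
(u-m^1(t))^+\,\bv_1, & 0\le t\le\sigma_b,\\[2pt]
\sup_{\sigma_b\le s\le t}\,(g^1(s)+z)^-\,\bv_2, & \sigma_b\le t\le S.
\end{cases}
\]
By uniqueness it suffices to check that this formula defines a solution that
avoids $0$. Both coefficients vanish at $\sigma_b$, because
$m^1(\sigma_b)\ge b\ge u$ and $g^1(\sigma_b)=b>|z|$. The first lies in
$[0,|z/a_1|]$ and the second in $[0,|z|]$. The distances from $\be_1$ to the lines
$\R\bv_1$ and $\R\bv_2$ are $1/|\bv_1|$ and $|a_2|/|\bv_2|$. Hence \eqref{bilip}
holds, and in particular $|\bar g-g|<b$.

It follows that $\bar g^1>0$ on $[0,\sigma_b]$. On that interval
$\bar g^2=g^2+(u-m^1)^+\ge0$, and the total push along $\bv_1$ is $(m^1-u)^+$,
which grows only when $\bar g^2=0$. On $[\sigma_b,S]$ we have $\bar g^2>0$, the
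path $g$ receives no push, and $\bar g^1$ is the Skorokhod reflection of $g^1+z$.
This proves the claim.

Finally $g^1(S)=0$, so $\bar g(S)-g(S)=z\be_1+z^-\bv_2$. Substitute
$\be_1=a_2\be_2+\bv_2$.
\end{proof}

We turn to Brownian driving paths. Let $\phi_i(x)\in[0,\pi/2]$ be the angle
between $x$ and $\Gamma_i$, and define
\begin{equation}\label{def-h}
h_{i,p}(x)=|x|^p\cos(p\,\phi_i(x)-\theta_i),\qquad x\in D\setminus\{0\}.
\end{equation}
These functions are harmonic. On $\Gamma_1$ the gradient of $h_{1,p}$ is a
multiple of $(\cos\theta_1,\sin\theta_1)$, so it is orthogonal to $\bv_1$, and
likewise for $h_{2,p}$ on $\Gamma_2$. By It\^o's formula, $h_{i,p}(X_t)$ is a
local martingale until $X$ hits $\Gamma_{3-i}$.

Let $\calP$ be the open interval of those $p$ with $|p\pi/2-\theta_i|<\pi/2$ for
$i=1,2$. It contains $[0,\alpha]$, and for $p\in\calP$ the ratio
$h_{i,p}(x)/|x|^p$ is bounded above and below by positive constants. Let $\tau_b$
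be the hitting time of the circle $\{|x|=b\}$.

\begin{lemma}\label{hit}
For $0<|x|\le b$ we have $\P_x(\zeta<\infty)=1$ and
\[ c^{-1}(|x|/b)^\alpha\le\P_x(\tau_b<\zeta)\le c\,(|x|/b)^\alpha. \]
\end{lemma}

\begin{proof}
Since $\phi_1+\phi_2=\pi/2$, the functions $h_{1,\alpha}$ and $h_{2,\alpha}$
coincide. Call them $h$ and put $h(0)=0$. Then $h(X)$, stopped at
$\tau_b\wedge\zeta$, is a bounded martingale. This time is finite because
$a_2<0$ gives $X^2\ge B^2$. Therefore
$h(x)=\E_x[h(X_{\tau_b});\tau_b<\zeta]$, which yields both bounds. Also
$\P_x(\zeta=\infty)\le\P_x(\tau_b<\zeta)$, which tends to $0$ as $b\to\infty$.
\end{proof}

\begin{lemma}\label{moments}
Consider the crossing made by $X$ when $X_0=\be_i$.

(i) Almost surely $S<\zeta$, and for $p\in\calP$,
\begin{equation}\label{def-lambda}
\E|X_S|^p\le\lambda_i(p):=\frac{\cos\theta_i}{\cos(p\pi/2-\theta_i)}.
\end{equation}

(ii) There is $\gamma>0$ such that $\E\sup_{t\le S}|X_t|^{\alpha+\gamma}<\infty$
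and $\E\mu^{-\gamma}<\infty$.
\end{lemma}

\begin{proof}
We have $S\le\zeta<\infty$. The rest of the argument is symmetric in the indices,
so let $i=1$. For $p\in\calP$, the process $h_{1,p}(X_t)$, $t<S$, is a positive
local martingale started at $\cos\theta_1$. Hence
\[ \P\Big(\sup_{t<S}|X_t|^p\ge y\Big)\le c/y,\qquad y>0. \]
A negative $p$ shows that $X_S\ne0$, and a $p>\alpha$ gives the first assertion
of (ii). Also $\E h_{1,p}(X_\sigma)\le\cos\theta_1$ for all stopping times
$\sigma\le S$. The choice $\sigma=S$ proves (i).

To estimate $\mu$, recall the exit law of planar Brownian motion from a quadrant:
the probability that $B^1$ falls by $s$ before $B^2$ falls by $b$ is
\begin{equation}\label{ruin}
\tfrac2\pi\arctan(b/s)\le b/s,
\end{equation}
and the same is true with the coordinates exchanged. Let
$(1+|a_1|)b\le1/2$. If the first condition in \eqref{regular} fails, then
$B^2>-b$ on $[0,\sigma_b]$, while
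$B^1_{\sigma_b}=b-1+a_1M^1_{\sigma_b}\le-1/2$. By \eqref{ruin} this has
probability at most $2b$.

For the second condition, condition on the past at $\sigma_b$ and put
$r=|X_{\sigma_b}|$. If $r\ge4b$, then $X^2_{\sigma_b}-b\ge r/2$, so failure
requires that $B^2$ fall by $r/2$ before $B^1$ falls by $b$. For any $r$, the
conditional probability of failure is therefore at most
$\min(1,4b/r)\le(4b/r)^s$, where we fix $s\in(0,1)$ with $-s\in\calP$. Since
$\E r^{-s}\le c\,\E h_{1,-s}(X_{\sigma_b})\le c$, we conclude that
$\P(\mu<b)\le cb^s$. So $\E\mu^{-\gamma}<\infty$ for $\gamma<s$.
\end{proof}

\section{Expansion along an excursion}\label{sect-exp}

For $r>0$ and a given driving function, let $g_r$ be the solution started at
$(0,r)$. Cut it into crossings: $S_0=0$, and crossing number $n$ occupies
$[S_n,S_{n+1}]$. It is a crossing from $\Gamma_2$ if $n$ is even and from
$\Gamma_1$ if $n$ is odd. Let $\mu_n$ be its margin, and put
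\begin{equation}\label{def-rho}
\rho_n=|g_r(S_n)|,\qquad \rho_n^*=\sup_{S_n\le t\le S_{n+1}}|g_r(t)|,\qquad
J_n=\underbrace{a_1a_2a_1a_2\cdots}_{n\text{ factors}},\qquad J_0=1.
\end{equation}
Write $\tau=\tau_1$. If $r<1$ and $\tau<\zeta$, define $N$ by
$S_N\le\tau<S_{N+1}$, and let
\begin{equation}\label{def-Delta}
\Delta=\min_{0\le k\le N}\mu_k\,|J_N/J_k|.
\end{equation}
The next lemma shows that $\Delta$ measures the size of the arc mentioned in the
outline.

\begin{lemma}\label{chain}
Suppose that $r<1$, that $g_r$ satisfies $\tau<\zeta$, and that
$K|J_Nz|<\Delta$. Then $|z|<r$, the path $g_{r+z}$ avoids $0$ on $[0,\tau]$, and
\[ |J_Nz|/K\le|g_{r+z}(\tau)-g_r(\tau)|\le K|J_Nz|. \]
Here $\tau$, $N$ and $\Delta$ all refer to $g_r$.
\end{lemma}

\begin{proof}
The hypothesis says that $K|J_kz|<\mu_k$ for every $k\le N$. In particular
$|z|<\mu_0\le r$. Apply Lemma \ref{one} to crossings $0,1,\dots,N$ in turn,
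beginning with the displacement $z\be_2$. At crossing $k$ the role of $z$ is
played by $J_kz$.
\end{proof}

By Lemma \ref{hit}, our key estimate says that given $\tau<\zeta$, the variable
$\Delta$ has a negative moment that is bounded uniformly in $r$. This is the only
place where \eqref{hyp} is used.

\begin{theorem}\label{key}
Assume \eqref{hyp}. There is $q\in(0,1)$ such that
\[ \E_{(0,r)}\big[\Delta^{-q};\,\tau<\zeta\big]\le c\,r^\alpha,\qquad 0<r<1. \]
\end{theorem}

\begin{proof}
\emph{Step 1.} We choose the exponents. By the strong Markov property and
scaling, the triples $(\rho_{n+1},\rho_n^*,\mu_n)/\rho_n$, $n\ge0$, are
independent, and Lemma \ref{moments} applies to each. With
$\lambda=\lambda_1\lambda_2$ this gives
\begin{equation}\label{walk}
\E(\rho_n/\rho_k)^s\le c\,\lambda(s)^{(n-k)/2},\qquad k\le n,\quad s\in\calP.
\end{equation}
By \eqref{def-lambda}, the function $\log\lambda$ is strictly convex and vanishes
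at $0$ and $\alpha$, so $\lambda(\alpha/2)<1$. Its derivative at $\alpha$ is
\[ \tfrac\pi2\big(\tan(\alpha\pi/2-\theta_1)+\tan(\alpha\pi/2-\theta_2)\big)
=\tfrac\pi2(a_2+a_1). \]
Use \eqref{hyp} to fix $\kappa>1$ with $\kappa\frac\pi2(a_1+a_2)<\log\beta$, and
set $p=\alpha+\kappa q$. Then $p-q>\alpha$. If $q>0$ is small enough, we also have
$p\in\calP$ and
\begin{equation}\label{choice}
\lambda(p)<\beta^q,\qquad
\E\big[(\mu_k/\rho_k)^{-q}(\rho_k^*/\rho_k)^p\big]\le c.
\end{equation}
The second inequality follows from Lemma \ref{moments}(ii) and H\"older's
inequality, as soon as $q/\gamma+p/(\alpha+\gamma)\le1$.

\emph{Step 2.} We show that
\begin{equation}\label{green}
\sum_{k\ge0}\E\big[\rho_k^{p-q};\,\rho_k\le1\big]\le c\,r^\alpha.
\end{equation}
By Lemma \ref{hit}, the sequence $(\rho_k)$ enters $(e^{-j-1},e^{-j}]$ with
probability at most $c(re^j)^\alpha$. Once it is there, the chance that it is
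there again $n$ steps later is at most $c\lambda(\alpha/2)^{n/2}$, by
\eqref{walk} and Markov's inequality. This is summable in $n$, so the expected
number of visits is at most $c(re^j)^\alpha$. The left side of \eqref{green} is
thus at most $c\,r^\alpha\sum_{j\ge0}e^{-j(p-q-\alpha)}$.

\emph{Step 3.} On $\{\tau<\zeta,\ N=n\}$ we have $\rho_n^*\ge1$, and $\rho_k\le1$
for $k\le n$. Since $|J_k/J_n|\le c\beta^{-(n-k)/2}$,
\[ \Delta^{-q}\,\bone_{\{\tau<\zeta\}}\le
c\sum_{0\le k\le n<\infty}\beta^{-q(n-k)/2}\,\mu_k^{-q}(\rho_n^*)^p\,
\bone_{\{\rho_k\le1\}}. \]
For $k<n$, using $\rho_{k+1}\le\rho_k^*$,
\[ \mu_k^{-q}(\rho_n^*)^p\le\rho_k^{p-q}\cdot
\Big[\Big(\frac{\mu_k}{\rho_k}\Big)^{-q}\Big(\frac{\rho_k^*}{\rho_k}\Big)^p\Big]
\cdot\Big(\frac{\rho_n}{\rho_{k+1}}\Big)^p\cdot
\Big(\frac{\rho_n^*}{\rho_n}\Big)^p, \]
and the four factors are independent. For $k=n$ the same bound holds without the
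last two factors. Taking expectations and using Step 1, we obtain
\[ \E\big[\Delta^{-q};\,\tau<\zeta\big]\le
c\sum_{\ell\ge0}\big(\lambda(p)\beta^{-q}\big)^{\ell/2}\
\sum_{k\ge0}\E\big[\rho_k^{p-q};\,\rho_k\le1\big]. \]
The first sum is finite by \eqref{choice}, and the second is bounded by
\eqref{green}.
\end{proof}

\section{Non-uniqueness}\label{sect-nonuni}

Assume \eqref{hyp}. Fix $x_0\in D$ and $0<\eps<1/8$. Let $U_1,U_2,\dots$ be
independent, uniform on $[\eps,2\eps]$, and independent of $B$. We define a right
continuous process $X^\eps$. It follows the solution started at $x_0$ and driven
by $B$ until the time $\zeta_1$ at which that solution hits $0$, with
$\zeta_1=0$ if $x_0=0$. At time $\zeta_k$ it jumps to $(0,U_k)$, and it then
follows the solution driven by $B(\zeta_k+\cdot)-B(\zeta_k)$ until it reaches $0$
again, at time $\zeta_{k+1}$. We call this piece of the path the $k$th
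excursion. The excursions are i.i.d., with positive and finite lengths, so
$\zeta_k\to\infty$. Define $Y^\eps$ in the same way, from the same $B$ and an
independent copy of the sequence $(U_k)$.

Let
\begin{equation}\label{def-T}
T=\inf\{t>\zeta_1:B^2_t-B^2_{\zeta_1}=1\}.
\end{equation}
This time is finite, is a function of $B$ alone, and does not depend on $\eps$.
All pushes and jumps of $X^\eps$ raise its second coordinate, so
$|X^\eps_T|\ge1$. Thus some excursion reaches the unit circle by time $T$.

\begin{proposition}\label{apart}
With $q$ as in Theorem \ref{key}, for $0<\eps<1/8$ and $0<\delta<1/4$,
\[ \P\Big(\sup_{t\le T}|X^\eps_t-Y^\eps_t|<\delta\Big)\le c\,\delta^{q/2}. \]
\end{proposition}

\begin{proof}
Call the event in question $F$, and put $\eta=\sqrt\delta$. Let $A_k$ be the
event that none of the first $k-1$ excursions of $X^\eps$ reaches the unit circle.
Let $E_k$ be the event that the $k$th one reaches it by time $T$ and has
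$\Delta\ge\eta$. By Lemma \ref{hit},
\begin{equation}\label{count}
\sum_{k\ge1}\P(A_k)\le c\,\eps^{-\alpha}.
\end{equation}
By Theorem \ref{key}, an excursion reaches the unit circle with $\Delta<\eta$
with probability at most $c\,\eta^q\eps^\alpha$. Considering the first excursion
that reaches the circle, we get
\begin{equation}\label{split}
\P(F)\le c\,\eta^q+\sum_{k\ge1}\P(A_k\cap E_k\cap F).
\end{equation}

Fix $k$, and freeze $B$ and all the uniform variables except $U_k$. This
determines $T$, $Y^\eps$, $\zeta_k$, whether $A_k$ occurs, and the function
$f=B(\zeta_k+\cdot)-B(\zeta_k)$. Let $g_r$ be driven by $f$, and define the Borel
sets
\begin{align*}
G&=\{r\in[\eps,2\eps]:\ E_k\cap F\text{ occurs when }U_k=r\},\\
H&=\{r\in(0,4\eps):\ g_r\text{ reaches }\{|x|=1/2\}\text{ before }0\}.
\end{align*}
We claim that their Lebesgue measures satisfy
\begin{equation}\label{cover}
|G|\le4K^2\eta\,|H|.
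\end{equation}

Take $r\in G$, and let $\tau$ and $N$ be those of $g_r$. Let $I_r$ be the open
interval with center $r$ and radius $\eta/(K|J_N|)$. Lemma \ref{chain} applies to
every $r'=r+z\in I_r$. It shows that $0<r'<2r$, that $g_{r'}$ avoids $0$ on
$[0,\tau]$, and that $|g_{r'}(\tau)|>1-\eta>1/2$. Hence $I_r\subset H$. If $r'$
also belongs to $G$, then both $g_r(\tau)$ and $g_{r'}(\tau)$ are within $\delta$
of $Y^\eps(\zeta_k+\tau)$, because $\zeta_k+\tau\le T$. The lower bound in Lemma
\ref{chain} then gives $|r'-r|<2K\delta/|J_N|$. Therefore
\[ |G\cap I_r|\le2K^2\eta\,|I_r|. \]
A compact subset of $G$ is covered by finitely many intervals $I_r$, and in a
minimal such cover no point lies in three of them. The lengths of these intervals
add up to at most $2|H|$, so the compact set has measure at most
$4K^2\eta|H|$. This proves \eqref{cover}.

The set $H$ depends only on $f$, which is a Brownian motion independent of $A_k$.
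By Lemma \ref{hit} and Fubini's theorem, $\E|H|\le c\,\eps^{1+\alpha}$.
Consequently
\[ \P(A_k\cap E_k\cap F)=\eps^{-1}\,\E\big[\,|G|;A_k\big]
\le c\,\eta\,\eps^\alpha\,\P(A_k). \]
With \eqref{count} and \eqref{split} this yields
$\P(F)\le c(\eta^q+\eta)\le c\,\delta^{q/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $(1+\beta)\be_2=\bv_1+a_1\bv_2$ and $a_1>0$, the jumps of $X^\eps$ can be
absorbed into the pushing terms:
\[ X^\eps=x_0+B+M^{\eps,1}\bv_1+M^{\eps,2}\bv_2. \]
Here $M^{\eps,i}$ is non-decreasing, $0\le M^{\eps,i}_0\le c\eps$, and $X^\eps$ is
within $2\eps$ of $\Gamma_i$ on the support of $dM^{\eps,i}$. Let $\wt M^\eps$ be
the corresponding process for $Y^\eps$. By Lemma \ref{osc}, the triples
$(B,M^\eps,\wt M^\eps)$ are tight in the Skorokhod space as $\eps\to0$, and every
limit is continuous. By the Skorokhod representation theorem, along some sequence
$\eps\to0$ copies of these triples converge almost surely, uniformly on compact
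intervals. Denote the limit by $(B,M,\wt M)$, and the limits of $X^\eps$ and
$Y^\eps$ by $X$ and $Y$.

If $X$ is off $\Gamma_i$ throughout a compact time interval, then for small $\eps$
the process $X^\eps$ stays more than $2\eps$ from $\Gamma_i$ there, and so $M^i$
is constant on that interval. The same holds for $Y$ and $\wt M$. Before the
limit is taken, the increments of $B$ after time $t$ are independent of the
triple on $[0,t]$, and this property survives in the limit. Hence $B$ is a
Brownian motion in the filtration generated by $(B,M,\wt M)$. So $X$ and $Y$ solve
\eqref{skor2}, and by Remark \ref{rem-law} they solve \eqref{skor}.

Proposition \ref{apart} and Fatou's lemma give, for every $t>0$ and
$0<\delta<1/4$,
\[ \P\Big(\sup_{s\le t}|X_s-Y_s|<\delta\Big)\le c\,\delta^{q/2}+\P(T>t). \]
Letting $\delta\to0$ and $t\to\infty$, we find that $\P(X\equiv Y)=0$.

The last assertion follows by the classical argument, which is also the one used
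in \cite{BB}. If $(X',B')$ were a strong solution, then $X'=\Phi(B')$ almost
surely for some Borel map $\Phi$ on path space. By Remark \ref{rem-law}, both
$(X,B)$ and $(Y,B)$ have the law of $(X',B')$. Then $X=\Phi(B)=Y$ almost surely,
which is impossible.
\end{proof}

\section{Index of notation}\label{sect-notation}

\noindent Parameters: $a_i$, $\theta_i$, $\bv_i$ Section \ref{sect-intro};\quad
$\alpha,\beta,\psi$ \eqref{params};\quad $K$, $\calP$ Section \ref{sect-cross}.

\medskip
\noindent Functions: $h_{i,p}$ \eqref{def-h};\quad $\lambda_i$
\eqref{def-lambda};\quad $g_r$ Section \ref{sect-exp}.

\medskip
\noindent Times: $\zeta$ Remark \ref{rem-det};\quad $S$, $\sigma_b$, $\tau_b$
Section \ref{sect-cross};\quad $S_n$, $\tau$ Section \ref{sect-exp};\quad $T$
\eqref{def-T}.

\medskip
\noindent Crossings: $\mu$ Section \ref{sect-cross};\quad
$\rho_n,\rho_n^*,J_n$ \eqref{def-rho};\quad $N$, $\Delta$ \eqref{def-Delta}.

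\begin{thebibliography}{BEK91}

\bibitem[Bas24]{Ba} R.~F. Bass. Two results from Mandelbaum's paper: ``The dynamic
complementarity problem''. arXiv:2407.00833, 2024.

\bibitem[BB24a]{BB} R.~F. Bass and K.~Burdzy. Pathwise non-uniqueness for Brownian
motion in a quadrant with oblique reflection. arXiv:2405.06144, 2024.

\bibitem[BB24b]{BBcrit} R.~F. Bass and K.~Burdzy. Uniqueness for the Skorokhod
problem in an orthant: critical cases. arXiv:2407.05140, 2024.

\bibitem[BEK91]{BEK} A.~Bernard and A.~El Kharroubi. R\'egulations d\'eterministes
et stochastiques dans le premier ``orthant'' de $\R^n$. \emph{Stochastics
Stochastics Rep.}, 34:149--167, 1991.

\bibitem[CD99]{CD} L.~Chaumont and R.~A. Doney. Pathwise uniqueness for perturbed
versions of Brownian motion and reflected Brownian motion. \emph{Probab. Theory
Related Fields}, 113:519--534, 1999.

\bibitem[CM06]{CM} N.~Chernov and R.~Markarian. \emph{Chaotic Billiards}. American
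Mathematical Society, 2006.

\bibitem[HaR13]{HaR} H.~Hajri and O.~Raimond. Stochastic flows and an interface
SDE on metric graphs. arXiv:1310.3576, 2013.

\bibitem[HR81]{HR} J.~M. Harrison and M.~I. Reiman. Reflected Brownian motion on
an orthant. \emph{Ann. Probab.}, 9:302--308, 1981.

\bibitem[LaY73]{LaY} A.~Lasota and J.~A. Yorke. On the existence of invariant
measures for piecewise monotonic transformations. \emph{Trans. Amer. Math. Soc.},
186:481--488, 1973.

\bibitem[LeY88]{LeY} F.~Ledrappier and L.-S. Young. Entropy formula for random
transformations. \emph{Probab. Theory Related Fields}, 80:217--240, 1988.

\bibitem[LJ87]{LJ} Y.~Le Jan. \'Equilibre statistique pour les produits de
diff\'eomorphismes al\'eatoires ind\'ependants. \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.}, 23:111--120, 1987.

\bibitem[LZ26]{LZ} D.~Luo and G.~Zhao. Strong solvability and its failure for
critical SDEs. arXiv:2610.41128, 2026.

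\bibitem[Man]{Man} A.~Mandelbaum. The dynamic complementarity problem. Unpublished
manuscript.

\bibitem[RW88]{RW} M.~I. Reiman and R.~J. Williams. A boundary property of
semimartingale reflecting Brownian motions. \emph{Probab. Theory Related Fields},
77:87--97, 1988.

\bibitem[TW93]{TW} L.~M. Taylor and R.~J. Williams. Existence and uniqueness of
semimartingale reflecting Brownian motions in an orthant. \emph{Probab. Theory
Related Fields}, 96:283--317, 1993.

\bibitem[VW85]{VW} S.~R.~S. Varadhan and R.~J. Williams. Brownian motion in a wedge
with oblique reflection. \emph{Comm. Pure Appl. Math.}, 38:405--443, 1985.

\bibitem[Wil85]{W85} R.~J. Williams. Reflected Brownian motion in a wedge:
semimartingale property. \emph{Z. Wahrsch. Verw. Gebiete}, 69:161--176, 1985.

\bibitem[Wil95]{W95} R.~J. Williams. Semimartingale reflecting Brownian motions in
the orthant. In \emph{Stochastic Networks}, IMA Vol. Math. Appl. 71, pages
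125--137. Springer, 1995.

\end{thebibliography}

\end{document}
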